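\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\FMM}{\mathsf{FMM}}
\newcommand{\AMS}{\mathsf{AMS}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\|#1\|_n}
\newcommand{\fro}[1]{\|#1\|_{\mathrm F}}
\newcommand{\oP}{o_{\mathbb P}(1)}
\newcommand{\tm}{\widetilde m}
\newcommand{\tz}{\widetilde z}
\newcommand{\tH}{\widetilde H}
\newcommand{\tPhi}{\widetilde\Phi}

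\title{Local convexity of the TAP free energy\\ without conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Celentano proved that the TAP free energy of $\Z_2$-synchronization, with or without
side information, is strongly convex on a macroscopic ball around a late iterate of
approximate message passing (AMP). His argument conditions the noise matrix on the AMP
trajectory. We give a short proof that conditions neither on the trajectory nor on a
stationary point. We perturb a linearized free energy by a small multiple of the Hessian
quadratic form, and bound the result jointly over the point and the direction by the
classical Sudakov--Fernique inequality. The comparison problem has independent
coordinates and is settled by completing a square. This gives strong convexity at every
near-optimal point, however it was found. AMP is used only to check that its iterates are
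near-optimal and nearly stationary.
\end{abstract}

\section{Introduction}

An iterative algorithm for a random non-convex objective becomes easy to analyze once it
reaches a region where the objective is strongly convex. To show that it does, one must
bound a random Hessian at a point which depends on the same randomness. The usual remedy
is to condition on whatever determines the point.

For the TAP free energy of $\Z_2$-synchronization this has been done in two ways.
Celentano, Fan and Mei \cite{CFM23} condition on a point being stationary and use the
Kac--Rice formula. Celentano \cite{Cel24} conditions on all the iterates of an approximate
message passing (AMP) algorithm. His local convexity theorem \cite[Theorem~2]{Cel24} also
covers the model with side information, and so completed the analysis of the
Sherrington--Kirkpatrick sampler of \cite{AMS22} at every inverse temperature below one.

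We reprove that theorem by leaving the point free. Let $H(u,v)$ be the Hessian form at the
point $u$ in the unit direction $v$. Let $\Phi$ be a function which the algorithm nearly
maximizes, with maximum $\Phi_*$. Suppose that for some $\tau,\kappa>0$,
\begin{equation}\label{eq:idea}
  \sup_{u,v}\,\{2\Phi(u)-\tau H(u,v)\}\le 2\Phi_*-\tau\kappa .
\end{equation}
Then $H(u,v)\ge\kappa/2$ whenever $\Phi(u)\ge\Phi_*-\tau\kappa/4$. The left side of
\eqref{eq:idea} is the supremum of a Gaussian process over a deterministic set, so the
ordinary Sudakov--Fernique inequality applies to it. Moreover, that inequality is
asymptotically tight at $\tau=0$, so a gain of order $\tau$ in the comparison problem
passes to the original one.

Sections \ref{sec:background}--\ref{sec:notation} give the model, an overview, earlier
work and notation. Section \ref{sec:tools} states the comparison inequality and recalls
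state evolution. The convexity results are stated in Section \ref{sec:main} and proved in
Section \ref{sec:proof}. Three short auxiliary arguments are in the appendices.

\subsection{Background on $\Z_2$-synchronization}\label{sec:background}

Let $x$ be uniform on $\{-1,1\}^n$, let $g^0\sim\normal(0,I_n)$, and let
$W\sim\mathrm{GOE}(n)$, with entries of variance $1/n$ off the diagonal and $2/n$ on it.
The three are independent. The data are
\[
  Y=\frac{\lambda}{n}xx^\top+W,\qquad y=\gamma_0x+\sqrt{\gamma_0}\,g^0,\qquad\gamma_0>0 .
\]
We treat two cases together, named after \cite{FMM21} and \cite{AMS22}:
\[
  \FMM:\quad\chi=0,\ \lambda>1;\qquad\qquad\AMS:\quad\chi=1,\ \lambda>0 .
\]
Write $\ip{a,b}=n^{-1}\sum_ia_ib_i$, $\nn a=\ip{a,a}^{1/2}$ and $\ip a=n^{-1}\sum_ia_i$.
Functions and products of vectors are taken coordinatewise. The AMP algorithm starts from
$z^0=y$, $m^{-1}=0$ and sets
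\begin{equation}\label{eq:amp}
  m^s=\tanh z^s,\qquad z^{s+1}=\lambda Ym^s+\chi y-\lambda^2(1-\nn{m^s}^2)\,m^{s-1}.
\end{equation}
Its effective signal-to-noise ratios are given by
\[
  \gamma_{s+1}=\lambda^2\psi(\gamma_s)+\chi\gamma_0,\qquad
  \psi(t)=\E\tanh^2(t+\sqrt t\,G),\quad G\sim\normal(0,1).
\]
They converge to a limit $\gamma>0$ (Lemma \ref{lem:scalar}). We put $q=\psi(\gamma)\in(0,1)$,
so that $\gamma=\lambda^2q+\chi\gamma_0$. These are the $\gamma_\infty$ and $q_\infty$ of
\cite{Cel24}. With the entropy
$\sh(t)=-\frac{1+t}2\log\frac{1+t}2-\frac{1-t}2\log\frac{1-t}2$, the two TAP free
energies on $[-1,1]^n$ are
\begin{align*}
  \cF_{\FMM}(u)&=-\frac\lambda2\ip{u,Yu}-\ip{\sh(u)}-\frac{\lambda^2}4(1-\nn u^2)^2,\\
  \cF_{\AMS}(u)&=-\frac\lambda2\ip{u,Yu}-\ip{\sh(u)}-\ip{y,u}
      -\frac{\lambda^2}4(1-q)(1+q-2\nn u^2).
\end{align*}
We write $\cF$ for the one belonging to the case at hand.

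\subsection{Overview of results}

\begin{enumerate}
\item We show that the Hessian of $\cF$ is uniformly positive on a set of near-optimal
points whose definition involves no algorithm (Theorem \ref{thm:level}).

\item We deduce both parts of \cite[Theorem~2]{Cel24}, in both cases and over the full
range of parameters (Theorem \ref{thm:main}). Apart from textbook Gaussian facts, we
quote only the classical Sudakov--Fernique inequality and AMP state evolution.
\end{enumerate}

The proof in \cite{Cel24} first derives a ``post-AMP'' comparison inequality from the law
of $W$ given $k$ iterates. It then passes to a variational problem over probability
measures on $\R^{2k+4}$, reduces this to measures on $\R^6$, and lets $k\to\infty$.
Finally it analyzes a max--min problem in five variables by Schur complements. We need
none of these steps. Our comparison problem does not depend on $k$, so the law of large
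numbers is enough to take its limit. The max--min problem is replaced by one explicit test
vector, \eqref{eq:p} below.

\subsection{Related literature}

The TAP free energy comes from \cite{TAP77}, and its landscape in $\Z_2$-synchronization
was studied in \cite{FMM21,CFM23,Cel24}. In \cite{CFM23} the unconditioned
Sudakov--Fernique inequality is already used to bound the \emph{value} of the free energy,
and the bound is matched by AMP. This corresponds to $\tau=0$ in \eqref{eq:idea}. The
Hessian is treated there by conditioning.

The closest precedent for our method is due to Sellke \cite{Sel24}. He controls the top
Hessian eigenvalue at all near-ground states of an even spherical spin glass through an
interpolation bound for two nearby replicas. We follow the same principle, but take the
direction $v$ itself as the second vector. This avoids a Taylor expansion, which would be
delicate here because the entropy is singular at the faces of the cube. Using a tight
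Gaussian comparison to learn about near-optimizers is also standard in high-dimensional
regression \cite{TOH15,MM21}. The matrix inequality behind our Lemma \ref{lem:two} is
that of Araki and Yamagami \cite{AY81}, in the form given by Kittaneh \cite{Kit86}. The
scalar facts in Lemma \ref{lem:scalar} are known: see \cite{DAM17,CFM23,AMS22}, and
\cite{Bol14} for the contraction argument.

Local convexity is an ingredient of several recent sampling results. The papers
\cite{LSS26,DHMR26,Li26} obtain it by quoting or adapting \cite{CFM23,Cel24}. According
to the account in \cite{DHMR26}, the spectral gap proof \cite{Ope26} for the
Sherrington--Kirkpatrick model goes through local convexity at every approximate TAP fixed
point. That work concerns inverse temperatures below one, whereas the theorem proved here
includes all $\lambda>1$.

\subsection{Notation}\label{sec:notation}

The parameters $\lambda,\gamma_0,\chi$ are fixed. The letter $C$ denotes a constant which
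depends only on them and may change from line to line. ``With high probability'' means
with probability tending to one as $n\to\infty$. The symbol $\oP$ denotes a random variable
which tends to zero in probability and \emph{does not depend on $u$ or $v$}. We write
$\fro{\cdot}$ and $\ip{\cdot,\cdot}_{\mathrm F}$ for the unnormalized Frobenius norm and
inner product, and $t_+=\max(t,0)$.

The change of coordinates $u\mapsto\mathrm{diag}(x)u$ preserves the cube, the law of
$(W,g^0)$, and the form of \eqref{eq:amp} and of $\cF$. In all proofs, and in
Section \ref{sec:se}, we therefore take $x=\ones$.

\section{Gaussian comparison and state evolution}\label{sec:tools}

\subsection{Sudakov--Fernique for two vectors}

We use the classical inequality in the following form \cite[Theorem~2.2.3]{AT07}.

\begin{proposition}[Sudakov--Fernique]\label{prop:SF}
Let $(X_t)$ and $(X'_t)$ be Gaussian vectors with the same finite index set. If
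$\E X_t=\E X'_t$ and $\E(X_s-X_t)^2\le\E(X'_s-X'_t)^2$ for all $s,t$, then
$\E\max_tX_t\le\E\max_tX'_t$.
\end{proposition}

Let $g,\xi\sim\normal(0,I_n)$ be independent of each other and of the model. For $u\ne0$
and $\nn v=1$, set
\[
  \rho=\rho(u,v)=\frac{\ip{u,v}}{\nn u}\in[-1,1],\qquad
  g_\rho=\rho\,g+\sqrt{1-\rho^2}\,\xi .
\]

\begin{lemma}[Two-vector comparison]\label{lem:two}
Let $\tau\in(0,1]$. For each $n$, let $T$ be a nonempty deterministic set of pairs $(u,v)$
with $0<\nn u\le1$ and $\nn v=1$. Let $f:T\to\R$ be a random function which is continuous,
bounded above, and independent of $(W,g,\xi)$. Then
\[
  \sup_T\big\{\ip{u,Wu}+\tau\ip{v,Wv}+f(u,v)\big\}
  \le\sup_T\big\{2\nn u\ip{g,u}+2\tau\ip{g_\rho,v}+f(u,v)\big\}+\oP .
\]
\end{lemma}

Thus each of $u$ and $v$ sees a Gaussian field in place of $W$, and the correlation of the
two fields is the cosine of the angle between $u$ and $v$. The proof is a direct
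application of Proposition \ref{prop:SF} and is given in Appendix \ref{app:two}.

\subsection{State evolution in $\Z_2$-synchronization}\label{sec:se}

Define a Gaussian sequence $(Z_s)_{s\ge0}$ and $M_s=\tanh Z_s$ by
$Z_0\sim\normal(\gamma_0,\gamma_0)$ and
\begin{equation}\label{eq:se}
  Z_{s+1}=\chi Z_0+\lambda^2\,\E M_s+G_{s+1},\qquad
  \E[G_{s+1}G_{t+1}]=\lambda^2\,\E[M_sM_t],
\end{equation}
where $(G_s)_{s\ge1}$ is centered Gaussian and independent of $Z_0$.

\begin{proposition}[State evolution]\label{prop:se}
Fix $k$, and let $\varphi:\R^{k+1}\to\R$ satisfy
$|\varphi(a)-\varphi(b)|\le K(1+|a|+|b|)|a-b|$ for some $K$. Then
$\ip{\varphi(z^0,\dots,z^k)}\to\E\varphi(Z_0,\dots,Z_k)$ in probability.
\end{proposition}

This is the standard theorem of \cite{BM11,JM13,BMN20}, applied to the spiked model with
$y$ as side information; see \cite[Section~2 and Theorem~3.1]{FVRS22} and, for $\chi=1$,
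\cite[Section~4]{AMS22}. The next lemma collects what we need about the limit. It is proved
in Appendix \ref{app:scalar}.

\begin{lemma}\label{lem:scalar}
\leavevmode
\begin{enumerate}
\item[(i)] $Z_s\sim\normal(\gamma_s,\gamma_s)$ and $\E M_s=\E M_s^2=\psi(\gamma_s)$, and
$\gamma_s$ converges to a limit $\gamma>0$.
\item[(ii)] If $Z\sim\normal(\gamma,\gamma)$, $M=\tanh Z$ and $D=1-M^2$, then
\[
  \E[D(1-M)^2]=\E[D^2],\qquad\theta:=\lambda^2\,\E[D^2]<1 .
\]
\item[(iii)] $\E(Z_{s+1}-Z_s)^2\to0$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\section{Local convexity of the TAP free energy}\label{sec:main}

Let $\cB_k(\epsilon)=\{u\in[-1,1]^n:\nn{u-m^k}\le\epsilon\}$.

\begin{theorem}[Local convexity; {\cite[Theorem~2]{Cel24}}]\label{thm:main}
In each of the cases $\FMM$ and $\AMS$ there are $c,\epsilon_0>0$, depending only on
$\lambda$ and $\gamma_0$, with the following property. For every
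$\epsilon\in(0,\epsilon_0]$ and every fixed $k\ge k_0(\lambda,\gamma_0,\epsilon)$, with high
probability:
\begin{enumerate}
\item[(i)] $\nabla^2\cF(u)\succeq(c/n)I_n$ for all $u\in\cB_k(\epsilon)\cap(-1,1)^n$;
\item[(ii)] $\cF$ has exactly one stationary point in $\cB_k(\epsilon)$, and this point
belongs to $(-1,1)^n$.
\end{enumerate}
\end{theorem}

We derive this from a statement about the landscape alone. Put
\[
  w=\lambda^2q\,x+\chi y,\qquad
  \Phi(u)=\frac\lambda2\ip{u,Wu}+\ip{w,u}+\ip{\sh(u)},\qquad
  \Phi_*=\E\log(2\cosh Z),
\]
where $Z\sim\normal(\gamma,\gamma)$. One obtains $\Phi$ from $-\cF$ by linearizing the spike
term at $\ip{x,u}=q$ and dropping the terms which depend only on $\nn u$. Define
\[
  \cN_\delta=\big\{u\in(-1,1)^n:\ \big|\nn u-\sqrt q\,\big|\le\delta,\ \
  \Phi(u)\ge\Phi_*-\delta\big\}.
\]

\begin{theorem}[Convexity at all near-optimal points]\label{thm:level}
In each of the two cases there are $c,\delta>0$, depending only on $\lambda$ and
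$\gamma_0$, such that with high probability $\nabla^2\cF(u)\succeq(c/n)I_n$ for all
$u\in\cN_\delta$.
\end{theorem}

\begin{remark}
The hypothesis $\gamma_0<\gamma$, imposed in \cite{Cel24} in the case $\FMM$, is not
needed. Also, the algorithm enters only through Lemma \ref{lem:amp} below. Theorem
\ref{thm:main} therefore holds for any other algorithm or initialization satisfying the
conclusion of that lemma, whatever its dependence on $W$.
\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:level}}\label{sec:proof}

Recall that $x=\ones$. For $u\in(-1,1)^n$,
\begin{equation}\label{eq:grad}
  n\nabla\cF(u)=\tanh^{-1}u-\lambda Yu-\chi y+\lambda^2(1-\hat q)\,u,
\end{equation}
where $\hat q=\nn u^2$ in the case $\FMM$ and $\hat q=q$ in the case $\AMS$. For $\nn v=1$
define
\[
  \ell(u,v)=\Big\langle\frac{v^2}{1-u^2}\Big\rangle
     +\lambda^2\big(1-q-\ip v^2-2\ip{u,v}^2\big),\qquad
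  H(u,v)=\ell(u,v)-\lambda\ip{v,Wv}.
\]
Differentiating \eqref{eq:grad} shows that $\ip{v,n\nabla^2\cF(u)v}-H(u,v)$ equals
$\lambda^2(q-\nn u^2)$ in the case $\FMM$ and $2\lambda^2\ip{u,v}^2$ in the case $\AMS$. So
in both cases
\begin{equation}\label{eq:hess}
  \ip{v,n\nabla^2\cF(u)v}\ge H(u,v)-2\lambda^2\big|\nn u-\sqrt q\,\big| .
\end{equation}
Lemma \ref{lem:two} will replace $\Phi$ and $H$ by
\[
  \tPhi(u)=\lambda\nn u\ip{g,u}+\ip{w,u}+\ip{\sh(u)},\qquad
  \tH(u,v)=\ell(u,v)-2\lambda\ip{g_\rho,v}.
\]
We first study these two functions, then transfer the result to $\Phi$ and $H$, and finally
locate the AMP iterates.

\subsection{Analysis of the comparison problem}

Let $\tz=w+\lambda\sqrt q\,g$ and $\tm=\tanh\tz$. The coordinates of $\tz$ are independent
with law $\normal(\gamma,\gamma)$. Since $\sh'=-\tanh^{-1}$ and $\sh''\le-1$,
\begin{equation}\label{eq:legendre}
  zt+\sh(t)\le\log(2\cosh z)-\tfrac12(t-\tanh z)^2\qquad(z\in\R,\ |t|\le1),
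\end{equation}
with equality at $t=\tanh z$. Now
$\tPhi(u)=\ip{\tz,u}+\ip{\sh(u)}+\lambda(\nn u-\sqrt q)\ip{g,u}$. So by
\eqref{eq:legendre} and the law of large numbers, for all $u\in(-1,1)^n$,
\begin{equation}\label{eq:growth}
  \tPhi(u)\le\Phi_*-\tfrac12\nn{u-\tm}^2+\lambda\big|\nn u-\sqrt q\,\big|+\oP .
\end{equation}
Thus moving away from $\tm$ has a quadratic cost. Near $\tm$, the form $\tH$ is positive:

\begin{lemma}\label{lem:square}
There are constants $\kappa,L>0$ such that, for all nonzero $u\in(-1,1)^n$ and all $v$ with
$\nn v=1$,
\[
  \tH(u,v)\ge\kappa-L\nn{u-\tm}-\oP .
\]
\end{lemma}

\begin{proof}
Write
\[
  r=\nn{u-\tm}\le2,\qquad a=\sqrt q\,\rho,\qquad b=\ip v\in[-1,1],\qquad
  \Delta=a^2+(a-b)^2,
\]
and introduce the vectors $d=\ones-u^2\in(0,1]^n$ and
\begin{equation}\label{eq:p}
  p=\lambda\,(g_\rho+2\lambda a\,\tm)+\lambda^2b\,(\ones-\tm).
\end{equation}

\emph{Completing the square.} Coordinatewise, $v^2/d=2pv-dp^2+(v-dp)^2/d$. We have
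$1/d\ge1$ and $\nn{v-dp}\ge(1-\nn{dp})_+\ge\frac12(1-\nn{dp}^2)_+$. Hence
\begin{equation}\label{eq:square}
  \ip{v^2/d}\ge2\ip{p,v}-\ip{dp^2}+\tfrac14\big(1-\ip{d^2p^2}\big)_+^2 .
\end{equation}
Since $\nn\tm=\sqrt q+\oP$, both $\ip{u,v}=\rho\nn u$ and $\ip{\tm,v}$ are within $2r+\oP$
of $a$. As $4a^2+2b(b-a)-b^2-2a^2=\Delta$, it follows that
\begin{equation}\label{eq:linear}
  2\ip{p,v}-2\lambda\ip{g_\rho,v}-\lambda^2\big(b^2+2\ip{u,v}^2\big)
  \ge\lambda^2\Delta-Cr-\oP .
\end{equation}

\emph{The law of large numbers.} Let $(Z_0,G,\Xi)$ have the law of $(y_1,g_1,\xi_1)$. Put
$Z=\lambda^2q+\chi Z_0+\lambda\sqrt q\,G$, $M=\tanh Z$ and $D=1-M^2$. With $\rho$ and $b$
regarded as parameters, the scalar version of $p$ is
\[
  P=\lambda S+\lambda^2b(1-M),\qquad S=\rho G+\sqrt{1-\rho^2}\,\Xi+2\lambda aM .
\]
For $j=1,2$ the function $(1-t^2)^j$ is $4$-Lipschitz on $[-1,1]$. By Cauchy--Schwarz,
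\begin{equation}\label{eq:lln}
  \ip{d^jp^2}\le\ip{(\ones-\tm^2)^jp^2}+4r\ip{p^4}^{1/2}\le\E[D^jP^2]+Cr+\oP .
\end{equation}
The last step is uniform in $(u,v)$. Indeed, $\ip{(\ones-\tm^2)^jp^2}$ and $\ip{p^4}$ are
polynomials of degree at most four in the bounded variables $\rho,\sqrt{1-\rho^2},b$, and
each coefficient is an average of i.i.d.\ integrable random variables. Combining
\eqref{eq:square}--\eqref{eq:lln} gives $\tH(u,v)\ge K(\rho,b)-Cr-\oP$, where
\[
  K(\rho,b)=\lambda^2(1-q)+\lambda^2\Delta-\E[DP^2]+\tfrac14\big(1-\E[D^2P^2]\big)_+^2 .
\]

\emph{Positivity of $K$.} Let $\partial=\rho\,\partial_G+\sqrt{1-\rho^2}\,\partial_\Xi$. Then
$\partial M=\lambda aD$ and $\partial D=-2\lambda aMD$. Gaussian integration by parts
therefore gives $\E[DS\phi]=\E[D\,\partial\phi]$ for $\phi=S$ and for $\phi=1-M$. Together
with Lemma \ref{lem:scalar}(ii), this yields
\[
  \E[DS^2]=1-q+2\theta a^2,\qquad\lambda\,\E[DS(1-M)]=-\theta a,\qquad
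  \lambda^2\,\E[D(1-M)^2]=\theta .
\]
Hence $\E[DP^2]=\lambda^2(1-q)+\lambda^2\theta(2a^2-2ab+b^2)=\lambda^2(1-q)+\lambda^2\theta\Delta$,
and
\[
  K(\rho,b)=\lambda^2(1-\theta)\Delta+\tfrac14\big(1-\E[D^2P^2]\big)_+^2 .
\]
Because $\theta<1$, the first term is positive unless $\rho=b=0$. At that point
$P=\lambda\Xi$, and the second term equals $(1-\theta)^2/4>0$. So the continuous function
$K$ has a positive minimum $\kappa$ on $[-1,1]^2$.
\end{proof}

\subsection{Convexity at near-optimal points}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Fix $0<\delta<\sqrt q$ and put $\tau=\sqrt\delta$. Let $T$ be the set of pairs $(u,v)$ with
$u\in(-1,1)^n$, $|\nn u-\sqrt q|\le\delta$ and $\nn v=1$. Apply Lemma \ref{lem:two} with
$\lambda f=2\ip{w,u}+2\ip{\sh(u)}-\tau\ell(u,v)$, which is bounded above because
$\ell\ge-3\lambda^2$. Then use \eqref{eq:growth} and Lemma \ref{lem:square}:
\begin{align*}
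  \sup_T\,\{2\Phi(u)-\tau H(u,v)\}
  &\le\sup_T\,\{2\tPhi(u)-\tau\tH(u,v)\}+\oP\\
  &\le2\Phi_*+2\lambda\delta-\tau\kappa+\sup_{r\ge0}\,\{\tau Lr-r^2\}+\oP\\
  &=2\Phi_*-\tau\kappa+(2\lambda+L^2/4)\,\delta+\oP .
\end{align*}
On $\cN_\delta$ we have $2\Phi\ge2\Phi_*-2\delta$. Dividing by $\tau$, we get
\[
  H(u,v)\ge\kappa-(2+2\lambda+L^2/4)\sqrt\delta-\oP
  \qquad\text{for all }u\in\cN_\delta,\ \nn v=1 .
\]
By \eqref{eq:hess}, the theorem holds with $c=\kappa/2$ once $\delta$ is small enough.
\end{proof}

\subsection{The AMP iterates are near-optimal}

For random scalars or vectors depending on $n$ and $k$, write $A\approx B$ if the following
holds: for each $\eta>0$ and each sufficiently large fixed $k$, the distance between $A$ and
$B$ is at most $\eta$ with high probability. For vectors, distance is measured in
$\nn\cdot$.

\begin{lemma}\label{lem:amp}
We have $\nn{m^k}^2\approx q$, $\ n\nabla\cF(m^k)\approx0$, and $\Phi(m^k)\approx\Phi_*$.
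\end{lemma}

\begin{proof}
Proposition \ref{prop:se} and Lemma \ref{lem:scalar} give
$\ip{m^k}\approx\nn{m^k}^2\approx q$, $z^{k+1}\approx z^k$ and $m^{k-1}\approx m^k$. So
\eqref{eq:amp} implies
\begin{equation}\label{eq:fixed}
  \lambda Wm^k+w\approx\lambda Ym^k+\chi y\approx z^k+\lambda^2(1-q)\,m^k .
\end{equation}
By \eqref{eq:grad}, the second relation gives $n\nabla\cF(m^k)\approx0$. Next, by state
evolution and Gaussian integration by parts,
\[
  \ip{z^k-w,m^k}\approx\E[G_kM_k]=\E[G_k^2]\,\E[1-M_k^2]\approx\lambda^2q(1-q).
\]
Taking the inner product of \eqref{eq:fixed} with $m^k$ now gives
$\lambda\ip{m^k,Wm^k}\approx2\ip{z^k-w,m^k}$. By the equality case of \eqref{eq:legendre},
\[
  \Phi(m^k)\approx\ip{z^k,m^k}+\ip{\sh(m^k)}=\ip{\log(2\cosh z^k)}\approx\Phi_* .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $c,\delta$ from Theorem \ref{thm:level}. The function $\sh$ is $\frac12$-H\"older,
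since $\sh'\in L^2(-1,1)$. With high probability $\|W\|_{\mathrm{op}}\le3$ and $\nn w\le C$.
On this event $|\Phi(u)-\Phi(u')|\le C_1\nn{u-u'}^{1/2}$ throughout the cube, for a constant
$C_1$. Choose $\epsilon_0$ with $\max(\epsilon_0,C_1\sqrt{\epsilon_0})\le\delta/2$. For all
large $k$, Lemma \ref{lem:amp} gives $m^k\in\cN_{\delta/2}$ with high probability. Then
$\cB_k(\epsilon_0)\cap(-1,1)^n\subset\cN_\delta$, and Theorem \ref{thm:level} applies.
\end{proof}

Part (ii) is a routine consequence of part (i) and the smallness of the gradient; see
Appendix \ref{app:stat}.

\appendix

\section{Proof of the two-vector comparison}\label{app:two}

\begin{proof}[Proof of Lemma \ref{lem:two}]
By independence we may treat $f$ as deterministic, provided our bounds do not depend on it.
To $(u,v)\in T$ associate
\[
  U=\frac1{\sqrt n}\,\big[\,u,\ \sqrt\tau\,v\,\big]\in\R^{n\times2},\qquad
  R=\begin{pmatrix}\nn u&\sqrt\tau\,\rho\\0&\sqrt{\tau(1-\rho^2)}\end{pmatrix},
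  \qquad\text{so that}\quad U^\top U=R^\top R .
\]
The two processes in the lemma are
\[
  \ip{W,UU^\top}_{\mathrm F}+f\qquad\text{and}\qquad
  \frac2{\sqrt n}\,\ip{[g,\xi],UR^\top}_{\mathrm F}+f .
\]
They have the same mean. Their increments between $(U,R)$ and $(U',R')$ have variances
$\frac2n\fro{UU^\top-U'U'^\top}^2$ and $\frac4n\fro{UR^\top-U'R'^\top}^2$. The matrices
$UU^\top$, $UR^\top$ and $RR^\top$ all have Frobenius norm $\fro{U^\top U}$. Expanding the
squares therefore gives
\[
  2\fro{UR^\top-U'R'^\top}^2-\fro{UU^\top-U'U'^\top}^2
  =\fro{RR^\top-R'R'^\top}^2+2\fro{U^\top U'-R^\top R'}^2\ \ge\ 0 .
\]
So Proposition \ref{prop:SF} orders the expected maxima over every finite subset of $T$. By
continuity and monotone convergence, it orders the expected suprema over $T$.

Finally, $\fro{U^\top U}\le\operatorname{tr}(U^\top U)\le2$. Each supremum is thus a
$(4/\sqrt n)$-Lipschitz function of independent standard Gaussians, and has variance at most
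$16/n$ by the Gaussian Poincar\'e inequality. Chebyshev's inequality completes the proof.
\end{proof}

\section{Auxiliary proofs}

\subsection{Proof of Lemma \ref{lem:scalar}}\label{app:scalar}

For $t>0$ let $Z\sim\normal(t,t)$, $M=\tanh Z$ and $D=1-M^2$. The density of $Z$ is $e^z$
times an even function, and $e^z\tanh z\,(1-\tanh z)=\tanh z/\cosh z$ is odd. Hence
$\E[M(1-M)]=\E[DM(1-M)]=0$. Since $(1-M)^2=D-2M(1-M)$, this gives
\[
  \E M=\E M^2=\psi(t),\qquad\E[D(1-M)^2]=\E[D^2].
\]
Gaussian integration by parts gives $\psi'(t)=\frac{d}{dt}\E M=\E[D(1-M)]>0$ and
$\E[ZM]=t\,\E M+t\,\E D=t$. By Cauchy--Schwarz, $t^2\le(t+t^2)\psi(t)$, that is,
\begin{equation}\label{eq:psi}
  \psi(t)\ge\frac{t}{1+t}.
\end{equation}

(i) Induction in \eqref{eq:se} gives $Z_s\sim\normal(\gamma_s,\gamma_s)$. As $\psi$ is
increasing and bounded, the sequence $\gamma_s$ is monotone and bounded, so it converges.
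If $\chi=1$ then $\gamma_s\ge\gamma_0$. If $\chi=0$ then \eqref{eq:psi} gives
$\gamma_{s+1}\ge\min(\gamma_s,\lambda^2-1)$. In both cases the limit is positive.

(ii) The identity was shown above. By \eqref{eq:psi},
$q\ge\gamma(1-q)\ge\lambda^2q(1-q)$. So at $t=\gamma$ we have
$\theta<\lambda^2\,\E D=\lambda^2(1-q)\le1$.

(iii) Let $\phi(t)=\lambda\tanh(\gamma+\sqrt\gamma\,t)$, with coefficients $c_j$ in the
orthonormal Hermite basis. If $N,N'$ are jointly Gaussian standard normals with correlation
$\omega\in[-1,1]$, then
\[
  \E(\phi(N)-\phi(N'))^2=2\sum_jc_j^2(1-\omega^j)\le2(1-\omega)\sum_jjc_j^2
  =\theta\gamma\,\E(N-N')^2,
\]
because $\sum_jjc_j^2=\E\phi'(N)^2=\theta\gamma$. Apply this to consecutive terms of
$N_s=(Z_s-\gamma_s)/\sqrt{\gamma_s}$, noting that $Z_s-(\gamma+\sqrt\gamma N_s)\to0$ in
$L^2$. With $e_s=\|Z_{s+1}-Z_s\|_{L^2}$, the recursion \eqref{eq:se} then gives
\[
  e_{s+1}\le|\gamma_{s+2}-\gamma_{s+1}|+\lambda\|M_{s+1}-M_s\|_{L^2}\le\sqrt\theta\,e_s+o(1)
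  \qquad(s\to\infty).
\]
Since $\theta<1$, we conclude that $e_s\to0$.\qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}\label{app:stat}

For large $k$, with high probability, part (i) holds and
$\nn{n\nabla\cF(m^k)}\le c\epsilon/4$ by Lemma \ref{lem:amp}. Let $u_*$ minimize the
continuous function $\cF$ on the compact convex set $\cB_k(\epsilon)$. By strong convexity,
\[
  0\ge\cF(u_*)-\cF(m^k)\ge-\frac{c\epsilon}4\nn{u_*-m^k}+\frac c2\nn{u_*-m^k}^2,
\]
so $\nn{u_*-m^k}\le\epsilon/2$. At a point with some coordinate equal to $\pm1$, the entropy
term makes the slope of $\cF$ towards $m^k$ equal to $-\infty$. Such a point is neither a
minimizer nor stationary. Hence $u_*$ lies in $(-1,1)^n$ and in the interior of
$\cB_k(\epsilon)$, and $\nabla\cF(u_*)=0$. Strict convexity excludes a second stationary
point.\qed

\end{document}
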